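\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{question*}{Question}

\title[Character zeros by counting subsets]
{Character zeros of the symmetric group by counting subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Miller proved that a random irreducible character of $\mathfrak S_n$
vanishes at a random permutation with probability tending to one.
We give a short proof, with an explicit rate, from column orthogonality
and the fact that a permutation has $n+1$ invariant subsets on average.
\end{abstract}
\maketitle

\section{Introduction}
How much must one know about random permutations and partitions to see
that character values of the symmetric group are usually zero? It turns
out that counting subsets is enough. Write $P_n$ for the proportion of
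pairs $(\chi,g)$ with $\chi(g)=0$, where $\chi$ runs over the irreducible
characters of $\mathfrak S_n$ and $g$ over its elements. We prove
Miller's theorem~\cite{M} in the following form.

\begin{theorem*}
We have $P_n\to1$ as $n\to\infty$. More precisely, for all $n\geq2$,
\[
1-P_n\leq (n+1)\,2^{-(\sqrt n-2)/\log_2 n}.
\]
\end{theorem*}

The argument also recovers his result for alternating groups.

\begin{corollary*}
The corresponding proportion for $\mathfrak A_n$ tends to one as
$n\to\infty$.
\end{corollary*}

Miller compares two limit laws. By Erd\H{o}s and Lehner~\cite{EL}, few
partitions have a very large part, and by Goncharov~\cite{G}, most
permutations have few cycles, and hence a very long one. Column
orthogonality, or alternatively the Murnaghan--Nakayama rule, turns this
contrast into zeros. We keep his observation that orthogonality bounds
the number of nonzero values at $g$ by the order of the centralizer
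of~$g$, and we replace the rest by one exact average. No limit law or
tail estimate is needed, and no set of typical permutations or partitions
has to be chosen.

Section~\ref{Proofs} contains the proofs, and Section~\ref{Remarks}
carries the bound over to other permutation groups.

\section{Proofs}\label{Proofs}
Let $p_n$ be the number of partitions of $n$. We use three textbook
facts: $\mathfrak S_n$ has $p_n$ irreducible characters, their values are
integers, and $\sum_\chi|\chi(g)|^2=|C(g)|$, where $C(g)$ is the
centralizer of $g$. Throughout, $n\geq2$ and $s=1/\log_2n$, so that
$0<s\leq1$ and $n^s=2$.

\begin{lemma*}
$1-P_n\leq(n+1)/p_n^{\,s}$.
\end{lemma*}

\begin{proof}[Proof of Lemma]
Let $N(g)$ count the irreducible characters that are nonzero at $g$, and
let $c(g)$ count the cycles of $g$, including fixed points. A permutation
commuting with $g$ is determined by its values at one point from each
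cycle, so
\begin{equation}\label{Eq:Column}
N(g)\leq\sum\nolimits_\chi|\chi(g)|^2=|C(g)|\leq n^{c(g)}.
\end{equation}
Since $x\leq x^s$ for $0\leq x\leq1$, this gives
\begin{equation}\label{Eq:Power}
\frac{N(g)}{p_n}\leq\Bigl(\frac{N(g)}{p_n}\Bigr)^{s}
\leq\frac{2^{c(g)}}{p_n^{\,s}}.
\end{equation}
Now average over $g$. The left side becomes $1-P_n$. On the right,
$2^{c(g)}$ is the number of $g$-invariant subsets of $\{1,\dots,n\}$. By
the orbit-counting lemma, its average is the number of orbits of
$\mathfrak S_n$ on subsets, namely $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem]
Each subset of $\{2,\dots,\lfloor\sqrt n\rfloor\}$ has sum at most $n$,
so it can be padded with ones to a partition of $n$. These partitions are
distinct, so $p_n\geq2^{\sqrt n-2}$. The lemma now gives the stated
bound, which tends to zero because $\sqrt n/(\log n)^2\to\infty$.
\end{proof}

The bound on $|C(g)|$, the average of $2^{c(g)}$ and the bound on $p_n$
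are all folklore, and \eqref{Eq:Power} is the familiar fractional moment
device associated with Rankin and Chernoff. Only their combination is
offered as new. Note that averaging \eqref{Eq:Column} itself would give
nothing, since the mean of $|C(g)|$ is exactly $p_n$.

The characters of $\mathfrak A_n$ need not be integer-valued. We get
around this with a classical argument of Burnside;
compare~\cite[p.~459]{Ga} and~\cite[\S3]{GLM}.

\begin{proof}[Proof of Corollary]
The first inequality in \eqref{Eq:Column} holds in every finite group.
Indeed, Galois conjugation permutes the irreducible characters that are
nonzero at $g$, so the product of their values at $g$ is a nonzero
rational algebraic integer. The $N(g)$ nonzero numbers $|\chi(g)|^2$
therefore have geometric mean at least one, and hence sum at least
$N(g)$.

Let $n\geq4$. Every subset of $\{1,\dots,n\}$ is invariant under some
transposition, so $\mathfrak A_n$ also has $n+1$ orbits on subsets. Half
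of the partitions constructed above are cycle types of even permutations,
since inserting or deleting $2$ in the chosen subset changes the sign.
Thus $\mathfrak A_n$ has $k\geq2^{\sqrt n-3}$ classes, and as many
irreducible characters. The proof of the lemma, with $k$ in place of
$p_n$, bounds the proportion of nonzero values by $(n+1)/k^s$, which
tends to zero.
\end{proof}

\section{Remarks}\label{Remarks}
\subsection{}
Let $P(G)$ denote the analogue of $P_n$ for a finite group $G$. By the
first paragraph of the last proof, \eqref{Eq:Column} is valid in every
subgroup of $\mathfrak S_n$. Taking the $s$th power and averaging as
before gives the following.

\begin{proposition*}
If $G\leq\mathfrak S_n$ has $k$ conjugacy classes and $r$ orbits on the
subsets of $\{1,\dots,n\}$, then $1-P(G)\leq r/k^{1/\log_2n}$.\qed
\end{proposition*}

For example, fix a group $H$ of order $d$, and let
$G=H\wr\mathfrak S_n$ act on the $dn$ points of $H\times\{1,\dots,n\}$.
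The orbit of a subset is determined by how often each subset of $H$
occurs among its $n$ slices, so $r\leq(n+1)^{2^d}$. Also $k\geq p_n$,
because $\mathfrak S_n$ is a quotient of $G$. The proposition, applied
in degree $dn$, shows that $P(H\wr\mathfrak S_n)\to1$.

\subsection{}
The average over $g$ weights each class by its size, so our argument does
not address the proportion of zeros among the $p_n^2$ entries of the
character table. Miller and Scheinerman conjecture that this proportion
is asymptotic to $2/\log n$; see Peluse and Soundararajan~\cite{PS}, who
prove the corresponding lower bound.

In the weighted setting, the theorem shows that $1-P_n$ decays faster
than any power of $n$, while the trivial character gives
$1-P_n\geq1/p_n$. We have made no attempt to optimize either bound.

\begin{question*}
What is the order of growth of $p_n(1-P_n)$, the average number of
irreducible characters that are nonzero at a permutation?
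\end{question*}

\end{document}
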